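\documentclass{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof for knapsack factoring over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belabas, van Hoeij, Kl\"uners and Steel showed that the knapsack method
factors polynomials over a global field in polynomial time. We give a
shorter, direct proof. It treats all global fields at once and implies their
explicit bounds for $\Q$ and $\F_q(t)$.
\end{abstract}

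\maketitle
\tableofcontents

\section{Introduction}

Consider a separable polynomial $f$ over a global field $K$. The purpose of
this note is to explain, as simply as possible, why the knapsack method
factors $f$ in polynomial time. Following Zassenhaus~\cite{Zas}, one chooses a
finite place $v$ and computes the irreducible factors $f_1,\dots,f_r$ of $f$
over the completion $K_v$, modulo some power $v^\ell$. It remains to decide
which products of the $f_i$ are defined over $K$.

Trying all products takes exponential time. Lenstra, Lenstra and
Lov\'asz~\cite{LLL} obtained the first polynomial time algorithm over $\Q$ by
reconstructing a rational factor from a single $f_i$. Van Hoeij~\cite{Hoe}
instead applied lattice reduction to the exponent vectors $e=(e_1,\dots,e_r)$
of the products. This is much faster in practice, and Belabas~\cite{Bel}
extended it to number fields. The complexity of the method was settled by
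Belabas, van Hoeij, Kl\"uners and Steel~\cite{BHKS}. Their algorithm looks for
the $e$ such that $\sum e_i f f_i'/f_i$ is congruent modulo $v^\ell$ to a
small polynomial $H$. Their main theorem says that, at a polynomially bounded
precision, only combinations of true factors survive. They sketch the proof
for general $K$ and complete it for $\Q$ and $\F_q(t)$. See \cite{Klu} for a
survey, and \cite{HN} for later improvements of the running time.

The proof in \cite{BHKS} is by contradiction, and needs the resultant of $f$
and $H$ to be divisible by $v^\ell$ without being zero. An unwanted vector
need not have this property. It is therefore modified in two stages, until
some $f_i$ divides the associated polynomial while no true factor divides it
modulo $v$ \cite[Lemma 3.2]{BHKS}. In characteristic $0$ one must then bound
the growth caused by the modifications. To my knowledge, later accounts follow
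the same route.

We use another resultant, that of $H-e_if'$ and the irreducible factor
$g\in K[X]$ of $f$ that is divisible by $f_i$. It is small and divisible by
$v^\ell$, so it is zero, and this is exactly what we want. It says that
$e_i=H(\alpha)/f'(\alpha)$ at every root $\alpha$ of $g$, so that $e_i$
depends only on $g$. No vector has to be modified and no resultant has to be
proved nonzero. The main theorem is proved in this way, for every global
field, in Section~\ref{sec:general}. Sections~\ref{sec:Q} and~\ref{sec:Fq}
work out the constants for $\Q$ and $\F_q(t)$, including the version that uses
one coefficient at a time.

The algorithms, the logarithmic derivative and the bounds of
Lemma~\ref{lem:size} come from \cite{Hoe,BHKS}. Comparing the size of a
resultant with its divisibility by $v^\ell$ is a classical step in this
subject, see \cite[Chapter 16]{GG}. The polynomials $H-cf'$, with $c$ a
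constant, are those of Rothstein~\cite{Rot} and Trager~\cite{Tra} in symbolic
integration. Gao~\cite{Gao}, Lecerf~\cite{Lec06,Lec10} and Weimann~\cite{Wei}
factor bivariate polynomials using the constancy of the residues
$H(\alpha)/f'(\alpha)$, and the evaluation at a root in \cite[Section 3]{Wei}
is close to ours. In those papers constancy is obtained by differentiating
with respect to the second variable, or by imposing further linear equations.
The point added here is that it follows from the size of $H$ alone.

\section{Notations}\label{sec:notations}

Let $\OO_0$ be $\Z$ with its usual absolute value, or $\F_q[t]$ with
$\abs{a}=q^{\deg a}$, and let $K_0$ be its field of fractions. We view $K$ as
a separable extension of $K_0$ of degree $D$. We write $p\geq0$ for its
characteristic and $\OO$ for the integral closure of $\OO_0$ in $K$. Implied
constants depend only on $K$.

The places of $K$ above $\abs{\cdot}$ are called infinite. For each place $u$
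choose an absolute value $\abs{\cdot}_u$ on $\overline K$ that induces $u$,
and that extends $\abs{\cdot}$ if $u$ is infinite. For a polynomial $h$, let
$\norm{h}_u$ be the sum of the absolute values of its coefficients if $u$ is
archimedean, and their maximum otherwise. For $h\in K[X]$, possibly constant,
let $\norm{h}$ be the maximum of $\norm{h}_u$ over the infinite places. The
Euclidean norm is written $\norm{\cdot}_2$.

As in \cite{BHKS}, the input is a separable $f\in\OO[X]$ of degree $n\geq2$.
Its leading coefficient is $\lambda$. We use a finite place $v$, with residue
field $k$, such that $f$ modulo $v$ is separable of degree $n$. Write
\[ f=\lambda f_1\cdots f_r=\lambda g_1\cdots g_s, \]
with the $f_i$ monic and irreducible over $K_v$, and the $g_j$ monic and
irreducible over $K$. We embed $\overline K$ in $\overline{K_v}$ compatibly
with $\abs{\cdot}_v$. The roots of $f$ are integral at $v$, and the $f_i$ have
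coefficients in the valuation ring $\OO_v$ of $K_v$.

Put $E=(\Z/p\Z)^r$, so that $E=\Z^r$ if $p=0$. Let $w_j\in E$ have $i$-th
entry $1$ if $f_i\mid g_j$, and $0$ otherwise. The group $W$ generated by
$w_1,\dots,w_s$ consists of the $e\in E$ such that $e_i$ depends only on the
factor $g_j$ that $f_i$ divides.

We use three standard facts. First, at every place,
\begin{equation}\label{eq:mahler}
 M_u:=\abs{\lambda}_u\prod_{f(\alpha)=0}\max(1,\abs{\alpha}_u)\leq\norm{f}_u .
\end{equation}
If $u$ is non-archimedean, equality holds by Gauss's lemma. If $u$ is
archimedean, Landau's inequality bounds $M_u$ even by the Euclidean norm of
$f$ \cite[Chapter 6]{GG}. Thus $M_u\leq1$ at finite places, and the maximum
$M$ of $M_u$ over the infinite places is at most $\norm{f}$.

Second, a nonzero element $x$ of the ideal $v^\ell$ of $\OO$ satisfies
\begin{equation}\label{eq:norm}
 \norm{x}^D\geq\abs{N_{K/K_0}(x)}=\#(\OO/x\OO)\geq(\#k)^\ell .
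\end{equation}

Third, let $b_1,b_2,\dots$ be an LLL-reduced basis of a lattice $\Lambda$,
with Gram--Schmidt vectors $b_j^*$. Given $\beta>0$, let $m\geq0$ be minimal
such that $\norm{b_j^*}_2>\beta$ for all $j>m$. To \emph{trim $\Lambda$ at
$\beta$} is to keep only $b_1,\dots,b_m$. These vectors have length at most
$2^{(m-1)/2}\beta$, and the lattice they generate contains every vector of
$\Lambda$ of length at most $\beta$. For rational lattices they can be
computed in polynomial time. See \cite[(1.7), proof of (1.11), and
(1.26)]{LLL}.

\section{General description}\label{sec:general}

\subsection{Linearize}
For $e\in E$ put
\[ \Phi(e)=\sum_{i=1}^r e_i\,\frac{f f_i'}{f_i}\in\OO_v[X]_{<n}, \]
where the subscript restricts the degree. The polynomials $ff_i'/f_i$ add up
to $f'$, and all but the $i$-th vanish at a root of $f_i$. Hence
\begin{equation}\label{eq:residue}
 \Phi(e)(\alpha)=e_if'(\alpha)\qquad\text{whenever } f_i(\alpha)=0 .
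\end{equation}

\begin{lemma}\label{lem:size}
The polynomial $\Phi(w_j)$ lies in $\OO[X]$. At a place $u$, its coefficient
of $X^i$ has absolute value at most $n\binom{n-1}{i}M_u$ if $u$ is
archimedean, and at most $M_u$ otherwise.
\end{lemma}

\begin{proof}
We have $\Phi(w_j)=fg_j'/g_j=\sum_{g_j(\alpha)=0}f/(X-\alpha)$, which lies in
$K[X]$. Its coefficient of $X^i$ is a sum of at most $n\binom{n-1}{i}$ terms.
Each term is $\pm\lambda$ times a product of $n-1-i$ distinct roots of $f$, so
it has absolute value at most $M_u$. Integrality follows because $M_u\leq1$ at
finite places.
\end{proof}

\subsection{Reduce the knapsack lattice}\label{sec:reduce}
The knapsack lattice is the group
\[ L=\{(e,H)\in E\times\OO[X]_{<n} : H\equiv\Phi(e)\bmod v^\ell\}. \]
It contains the pairs $\tilde w_j=(w_j,\Phi(w_j))$. We want to compute the
subgroup $\widetilde W=\{(e,\Phi(e)):e\in W\}$ that they generate.

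Fix an $\OO_0$-basis of $\OO$, so that $H$ has $nD$ coordinates in $\OO_0$.
Let $[H]$ be the Euclidean norm of the coordinate vector if $p=0$, and its
maximum norm if $p>0$. The coordinates of $x\in K$ are the traces of $x$ times
the elements of the dual basis. So there is a constant $c\geq1$ with
$[H]\leq cn\norm{H}$ and $\norm{H}\leq cn[H]$. Lemma~\ref{lem:size} gives
$\norm{\Phi(w_j)}\leq2^{n-1}n\norm{f}$. We can therefore write down a bound
$\beta\geq1$, with $\log\beta=O(n+\log\norm{f})$, and define $L'\subseteq L$
as follows.
\begin{itemize}
\item If $p=0$, then $L$ is a lattice in $\Z^{r+nD}$. Take $\beta$ at least
the length of every $\tilde w_j$, and obtain $L'$ by trimming $L$ at $\beta$.
\item If $p>0$, take $\beta$ at least every $[\Phi(w_j)]$, and let $L'$
consist of the $(e,H)\in L$ with $[H]\leq\beta$. This is an $\F_p$-vector
space, found by Gaussian elimination.
\end{itemize}
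In both cases $L'$ contains $\widetilde W$ and is generated by pairs $(e,H)$
with
\begin{equation}\label{eq:small}
 \norm{H-e_if'}\leq C\qquad(1\leq i\leq r),
\end{equation}
where $C=2^{(r+nD)/2}\beta n(c+\norm{f})$. This $C$ does not depend on $\ell$,
and $\log C=O(n+\log\norm{f})$.

\subsection{Conclude}
The following is \cite[Theorem 3.1]{BHKS} with an explicit precision. The
groups called $G$ and $G'$ there are the images of $\widetilde W$ and $L'$
under $(e,H)\mapsto\prod f_i^{e_i}$.

\begin{theorem}\label{thm:main}
Over any global field, $L'=\widetilde W$ as soon as
\begin{equation}\label{eq:precision}
 (\#k)^{\ell/D}>M^{n-1}C^n .
\end{equation}
The precision that this requires of $\ell\log\#k$ is $O(n^2+n\log\norm{f})$.
\end{theorem}

It suffices to apply the next lemma to the generators of $L'$.

\begin{lemma}\label{lem:key}
If $(e,H)\in L$ and a number $C\geq1$ satisfy \eqref{eq:small} and
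\eqref{eq:precision}, then $e\in W$ and $H=\Phi(e)$.
\end{lemma}

\begin{proof}
Fix $i$, let $g$ be the factor $g_j$ divisible by $f_i$, and put
\[ h=H-e_if'\in\OO[X]_{<n},\qquad
   R=\lambda^{n-1}\prod_{g(\alpha)=0}h(\alpha)\in K . \]
At every place $\abs{h(\alpha)}_u\leq\norm{h}_u\max(1,\abs{\alpha}_u)^{n-1}$,
so $\abs{R}_u\leq M_u^{n-1}\norm{h}_u^{\deg g}$. Hence $R\in\OO$ and
$\norm{R}\leq M^{n-1}C^n$.

Every factor in the definition of $R$ is integral at $v$. At a root $\alpha$
of $f_i$ we have $h(\alpha)=(H-\Phi(e))(\alpha)$ by \eqref{eq:residue}, and
this is divisible by $v^\ell$. So $R\in v^\ell$, and \eqref{eq:norm} and
\eqref{eq:precision} force $R=0$.

Since $g$ is irreducible, it divides $h$. In other words,
\[ e_i=H(\alpha)/f'(\alpha)\qquad\text{for every root $\alpha$ of $g$.} \]
Thus $e_i$ depends only on $g$. As $i$ was arbitrary, $e\in W$. By
\eqref{eq:residue}, $H$ and $\Phi(e)$ agree at all $n$ roots of $f$, so they
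are equal.
\end{proof}

\begin{corollary}\label{cor:time}
For a fixed global field $K$, the factors $g_1,\dots,g_s$ can be computed in
time polynomial in $n$ and $\log\norm{f}$.
\end{corollary}

\begin{proof}
The preparation is the usual one \cite[Chapters 14 and 15]{GG}. The norm
$\delta\in\OO_0$ of $\lambda\operatorname{disc}(f)$ is nonzero, and
$\log\abs{\delta}=O(n\log(n\norm{f}))$. Some prime $\pi$ of $\OO_0$ with
$\abs{\pi}=O(1+\log\abs{\delta})$ does not divide $\delta$, and we take $v$
above $\pi$. Then $\#k$ is polynomially bounded, so Berlekamp's algorithm
factors $f$ over $k$ in polynomial time. Hensel lifting to the precision of
Theorem~\ref{thm:main} gives $L$, and Section~\ref{sec:reduce} gives a basis
of $L'=\widetilde W$, both in polynomial time.

Now $f_i$ and $f_{i'}$ divide the same $g_j$ if and only if $e_i=e_{i'}$ for
all basis vectors $(e,H)$. This determines the $w_j$. Expressing $w_j$ in the
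basis gives $\Phi(w_j)$ exactly, and \eqref{eq:residue} shows that
$g_j=\gcd(f,\,f'-\Phi(w_j))$.
\end{proof}

\section{The case $K=\Q$}\label{sec:Q}

Here $v$ is a prime number, $D=1$ and $M\leq\norm{f}_2$. Put
\[ B=2^{n-1}n\norm{f}_2,\qquad B'=\sqrt{r^2+B^2}. \]
By Lemma~\ref{lem:size}, every $\tilde w_j$ has length at most $B'$. The
lattice $L\subseteq\Z^{r+n}$ is the all-coefficients lattice of \cite{BHKS}.
(The matrix printed in the preprint omits the generators $(0,v^\ell X^i)$,
which are needed for the $\tilde w_j$ to lie in $L$.)

\begin{theorem}\label{thm:Q}
Let $L'$ be obtained by trimming $L$ at $B'$. If
$v^{\ell/n}>2^nn^{3/2}\norm{f}_2^2\,B'$, then $L'=\widetilde W$.
\end{theorem}

\begin{proof}
Since $r+n\leq2n$, a basis vector $b=(e,H)$ of $L'$ has length at most
$2^{n-1/2}B'$. Therefore
\[ \norm{H-e_if'}\leq\sqrt n\,\bigl(\norm{H}_2+n\norm{f}_2\abs{e_i}\bigr)
 \leq\sqrt2\,n^{3/2}\norm{f}_2\norm{b}_2\leq2^nn^{3/2}\norm{f}_2B' . \]
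Apply Lemma~\ref{lem:key} with the right side as $C$.
\end{proof}

The hypothesis of \cite[Theorem 4.3]{BHKS} is
$v^{\ell/n}>\norm{f}_2(2^{n-1}+n)B'(1+B')$. It implies ours, because
$1+B'>2^{n-1}n\norm{f}_2$ and $2^{n-1}+n\geq2\sqrt n$.

We turn to the practical version, which introduces the coefficients one at a
time \cite[Proposition 4.4]{BHKS}. Let $\Phi_i(e)$ be the coefficient of $X^i$
in $\Phi(e)$. Choose numbers $B_i$ with $n\binom{n-1}{i}M\leq B_i\leq B$; for
computing one takes integers. Start with $L_{n-1}=\Z^r$. For $i=n-2,\dots,0$,
trim the lattice
\[ \{(e,a/B_i): e\in L_{i+1},\ a\in\Z,\ a\equiv\Phi_i(e)\bmod v^\ell\}
   \subset\R^{r+1} \]
at $r+2$, and let $L_i\subseteq L_{i+1}$ be generated by the projections to
$\Z^r$ of the vectors kept. These vectors have length at most
$\rho:=2^{r/2}(r+2)$. By Lemma~\ref{lem:size}, the vector
$(w_j,\Phi_i(w_j)/B_i)$ has length at most $\sqrt{r+1}$, so $W\subseteq L_i$
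by descending induction.

\begin{theorem}\label{thm:one}
Put $A=(r+1)\rho^{r+1}B$. If $v^{\ell/n}>2nA\norm{f}_2$, then $L_0=W$. The
precision that this requires of $\ell\log v$ is
$O(nr^2+n^2+n\log\norm{f}_2)$.
\end{theorem}

\begin{proof}
As in \cite[Lemma 4.5]{BHKS}, we recover the discarded coordinates by Cramer's
rule. Linearly dependent vectors of $\Z^r$ of length at most $\rho$ satisfy a
nontrivial integer relation with coefficients at most $\rho^r$ in absolute
value. Indeed, for a minimal dependent subfamily the coefficients can be taken
to be minors of order at most $r$, and Hadamard's inequality bounds these.

Fix $i\leq n-2$, and let $b_1,\dots,b_m$ be the vectors kept at step $i$. An
integer combination $\sum c_jb_j$ with all $\abs{c_j}\leq\rho^r$ has the form
$(e,a/B_i)$, where
\begin{equation}\label{eq:coef}
 a\equiv\Phi_i(e)\bmod v^\ell,\qquad\abs{a}\leq A .
\end{equation}
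Since $A<v^\ell$, such a combination with $e=0$ is zero. So the projections of
the $b_j$ are independent, and form a basis of $L_i$.

Let $e$ be one of the basis vectors of $L_0$. It lies in $L_i$ and has length
at most $\rho$. In a relation as above between $e$ and the basis of $L_i$, the
coefficient of $e$ is a nonzero integer. So the coordinates of $e$ in that
basis are at most $\rho^r$ in absolute value, and \eqref{eq:coef} holds for
some integer $a=a_i$. For $i=n-1$ it holds with
$a_{n-1}=\Phi_{n-1}(e)=\lambda\sum e_j\deg f_j$.

Put $H=\sum a_iX^i$. Then $(e,H)\in L$ and
$\norm{H-e_jf'}\leq nA+\rho n^{3/2}\norm{f}_2\leq2nA$ for all $j$.
Lemma~\ref{lem:key} gives $e\in W$.
\end{proof}

This proves \cite[Theorem 4.6]{BHKS}. Each step reduces at most $r+1$ vectors
of polynomial size, so this version also runs in polynomial time. As
$v^\ell>2B$, we read off $\Phi(w_j)$ from its residue modulo $v^\ell$, and
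finish as in Corollary~\ref{cor:time}.

\begin{remark}
One may round the last coordinates, as proposed in \cite{BHKS}. At step $i$,
let $x_j$ be a residue of the coefficient of $X^i$ in $ff_j'/f_j$, with
$\abs{x_j}\leq v^\ell/2$. Round $x_j/B_i$ and $v^\ell/B_i$ to nearest integers
$\tau_j$ and $P$. For $a=\sum e_jx_j+zv^\ell$, the entry $a/B_i$ becomes
$y=\sum e_j\tau_j+zP$. From $\abs{z}\leq\frac12\sum\abs{e_j}+\abs{a}/v^\ell$
and $v^\ell\geq B_i$ we get
\[ \abs{y-a/B_i}\leq\tfrac34\textstyle\sum\abs{e_j}+\tfrac12\abs{a}/B_i . \]
The vector belonging to $w_j$ then has $\abs{y}\leq\frac34r+\frac32$, so its
length is still at most $r+2$. A vector that is kept has
$\abs{a}/B_i\leq2\abs{y}+\frac32\sum\abs{e_j}\leq4r\rho$. Hence
Theorem~\ref{thm:one} and its proof remain valid with $4rA$ in place of $A$.
\end{remark}

\section{The case $K=\F_q(t)$}\label{sec:Fq}

Now $v$ is an irreducible polynomial in $\F_q[t]$. Put $d=\deg_tf$ and
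$\sigma=\deg_tv^\ell$, so that $M=q^d$ and $(\#k)^\ell=q^\sigma$. We represent
residues modulo $v^\ell$ by polynomials of $t$-degree less than $\sigma$. The
following is \cite[Theorem 5.2]{BHKS}.

\begin{theorem}\label{thm:Fq}
If $\sigma>(2n-1)d$, then $W$ is the set of $e\in\F_p^{\,r}$ for which the
residue $H$ of $\Phi(e)$ modulo $v^\ell$ has $t$-degree at most $d$.
\end{theorem}

\begin{proof}
The elements of $W$ have this property by Lemma~\ref{lem:size}. Conversely, if
$\deg_tH\leq d$ then $\deg_t(H-e_if')\leq d$ for all $i$, and
Lemma~\ref{lem:key} applies with $C=q^d$.
\end{proof}

The condition says that the coefficients of $t^mX^i$ in $H$ vanish for
$d<m<\sigma$, which is an $\F_p$-linear system in $e$. Once $f$ has been
factored modulo $v$, the $g_j$ are therefore obtained in time polynomial in
$n$, $d$, $\deg v$ and $\log q$.

\begin{remark}
If $f$ has total degree $n$, then $\lambda$ is constant and every root of $f$
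has absolute value at most $q$. The proof of Lemma~\ref{lem:size} then shows
that $\Phi(w_j)$ has total degree less than $n$, as does $f'$. Impose this
condition on $H$. In the proof of Lemma~\ref{lem:key} we now have
$\abs{h(\alpha)}\leq q^{n-1}$, hence $\deg_tR\leq n(n-1)$. So $\sigma>n(n-1)$
suffices, which is the bound of \cite[Remark 5.3]{BHKS}.
\end{remark}

\end{document}
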